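\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\res}{\upharpoonright}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Incomparable actions of free groups via recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Conley and Miller proved that if a projectively separable
  probability-measure-preserving equivalence relation contains the orbits of a
  free ergodic action of one countable non-abelian free group, then it contains
  an increasing Borel family of continuum-many orbit relations of free ergodic
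  actions of any such group, none measure reducible to another. We give a short
  proof. The actions are built from return maps, with no use of cost, and
  incomparability comes from covering the reducibility relation by countably
  many monotone subsets of the plane.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ and $F$ be \emph{countable Borel equivalence relations}, that is, Borel
equivalence relations with countable classes, on Polish spaces $X$ and $Y$. A
map $\phi \colon Y \to X$ is a \emph{homomorphism} from $F$ to $E$ if
$y \mathrel{F} y' \implies \phi(y) \mathrel{E} \phi(y')$, and a
\emph{reduction} if the converse also holds. Given a Borel probability measure
$\mu$ on $Y$, one calls $F$ \emph{$\mu$-reducible} to $E$ if $F \res B$ has a
Borel reduction to $E$ for some conull Borel set $B$.

The \emph{full group} $[F]$ consists of the Borel automorphisms of $Y$ that
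keep each point in its $F$-class. The measure $\mu$ is \emph{$F$-invariant} if
all of them preserve it, and \emph{$F$-ergodic} if Borel unions of $F$-classes
have measure zero or one. Increasing unions of sequences of Borel equivalence
relations with finite classes are called \emph{hyperfinite}, and $F$ is
\emph{$\mu$-nowhere hyperfinite} if none of its restrictions to Borel sets of
positive measure is hyperfinite.

Following \cite{CM:reducibility}, call $E$ \emph{projectively separable} if for
all $F$ and $\mu$ such that $F$ is $\mu$-nowhere hyperfinite, the
countable-to-one Borel homomorphisms from Borel restrictions of $F$ to $E$ form
a separable space under the pseudo-metric
$d_\mu(\phi, \psi) = \mu(\{y \mid \phi(y) \neq \psi(y)\})$. The basic example
is the orbit relation of $\mathrm{SL}_2(\Z)$ on $\mathbb{T}^2$.

Gaboriau and Popa \cite{GP} obtained uncountably many orbit inequivalent
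actions of each countable non-abelian free group by applying a separability
argument to a chain of subrelations of this example. Hjorth \cite{Hjorth}
obtained incomparability under measure reducibility (see also \cite{Miller,
CM:reducibility}). Our purpose is to give a simpler proof of the following
generalization, the main theorem of \cite{CM}. A family $(\cdot_r)_{r \in \R}$
of actions is \emph{Borel} if the map $(r, \gamma, x) \mapsto \gamma \cdot_r x$
is Borel.

\begin{introtheorem}[Conley--Miller]
  Let $E$ be a projectively separable countable Borel equivalence relation on a
  Polish space $X$, and let $\mu$ be an $E$-invariant Borel probability
  measure. Let $\Lambda$ and $\Gamma$ be countable non-abelian free groups, and
  assume that $\Lambda$ has a free $\mu$-ergodic Borel action on $X$ whose
  orbit relation is contained in $E$. Then $\Gamma$ has a Borel family
  $(\cdot_r)_{r \in \R}$ of free $\mu$-ergodic actions on $X$ whose orbit
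  relations $E_r$ are contained in $E$, increase with $r$, and are pairwise
  incomparable under $\mu$-reducibility.
\end{introtheorem}

We keep the outline of \cite{CM}: find an ergodic generator, shrink another
generator to get a chain, and thin the chain to an antichain. What changes is
the way each step is carried out.

In \cite{CM}, the first step rests on Gaboriau's computation of the cost of
free actions of free groups, the cycle-cutting lemma of Kechris--Miller and
Pichot, and three propositions on matchings. One could instead quote a stronger
theorem of Miller and Tserunyan \cite[Theorem 1.3]{MT}, which makes the
generators ergodic without changing the orbits, but its proof is much longer.
We just conjugate generators of $\Lambda$ by powers of return maps. The second
step of \cite{CM} quotes a stratification theorem for $\Z$-actions
\cite[Proposition 5.2]{Miller}; we square a return map on a varying invariant
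set. The third uses the analyticity of $\mu$-reducibility and the theorems of
Lusin--Sierpi\'nski and Kuratowski--Ulam; a monotonicity observation replaces
all three. The variants without ergodicity or invariance that also appear in
\cite{CM} are not discussed here.

Beyond basic measure theory and Poincar\'e recurrence, we need three classical
facts, each of which is also used in \cite{CM}.
\begin{enumerate}
  \item[(A)] (Dye) If $F$ is a countable Borel equivalence relation and $\mu$
    is a non-atomic $F$-ergodic $F$-invariant Borel probability measure, then
    some element of $[F]$ is $\mu$-ergodic (see \cite[Theorem
    3.5]{Kechris:global}).
  \item[(B)] If a free Borel action of a countable non-amenable group preserves
    a Borel probability measure $\mu$, then its orbit relation is $\mu$-nowhere
    hyperfinite (see \cite[Propositions 1.3 and 1.7]{JKL}).
  \item[(C)] (Mycielski) If $R \subseteq \R^2$ is meager, then there is a
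    Cantor set $C \subseteq \R$ such that $(r, s) \notin R$ for all distinct
    $r, s \in C$ (see \cite[Theorem 19.1]{Kechris}).
\end{enumerate}

We produce ergodic generators in \S\ref{generators}, construct the chain in
\S\ref{chains}, and finish the proof in \S\ref{antichains}.

\section{Ergodic generators} \label{generators}

Let $T$ be an aperiodic measure-preserving Borel automorphism of a standard
probability space $(X, \mu)$, and let $\calP$ be a countable Borel partition of
$X$. The \emph{return map} $T_\calP$ sends $x$ to the first of the points
$T(x), T^2(x), \ldots$ that lies in the same cell as $x$. On each cell, this is
Kakutani's induced transformation. So by Poincar\'e recurrence, off a null set,
$T_\calP$ is an aperiodic Borel automorphism mapping each cell onto itself.
Whenever we form a return map, we discard the saturation of this null set under
the ambient group action.

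Call a sequence of Borel automorphisms \emph{free} if no non-trivial reduced
word in them has a fixed point. If $(a, b)$ is free, then so is
$(b^n a b^{-n})_{n \in \N}$, but ergodicity can be lost in passing to this
subgroup. The idea is to replace the powers $b^n$ by maps that also travel ever
farther along the orbits of $b$, yet almost preserve any given Borel set.

\begin{proposition} \label{spare}
  Let $E$ be the orbit relation of a free ergodic measure-preserving Borel
  action of a countable non-abelian free group $\Lambda$ on a standard
  probability space $(X, \mu)$. Off an $E$-invariant null Borel set, there is a
  free sequence $(g_n)_{n \in \N}$ in $[E]$ such that
  $\langle g_n \mid n \ge 1 \rangle$ acts ergodically.
\end{proposition}

\begin{proof}
  View $\Lambda$ as a subgroup of $[E]$. Fix distinct elements $a$ and $b$ of a
  free basis $S$ of $\Lambda$, and put
  $W = (S \setminus \{b\}) \cup \{a b a^{-1}\}$. Then $W$ generates $\Lambda$,
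  and no non-zero power of an element of $W$ begins or ends with $b^{\pm 1}$
  when written as a reduced word. Let $(w_n)_{n \in \N}$ list $W$, with each
  element appearing infinitely often. Fix finer and finer finite Borel
  partitions $\calP_n$ that together generate the Borel sets, and define
  \[
    \tau_n = (b_{\calP_n})^n \qquad \text{and} \qquad
    g_n = \tau_n w_n \tau_n^{-1}.
  \]

  We first check freeness. We have $\tau_n(x) = b^{k_n(x)}(x)$, where $k_n(x)$
  is the time of the $n$th return of $x$ to its $\calP_n$-cell. Since
  $\calP_{n+1}$ refines $\calP_n$, it follows that
  $0 = k_0(x) < k_1(x) < \cdots$. So if $m \neq n$, then $\tau_m^{-1} \tau_n$
  has no fixed points, and therefore moves every point by a non-zero power of
  $b$. Now consider a word $g = g_{n_\ell}^{e_\ell} \cdots g_{n_1}^{e_1}$ with
  $\ell \ge 1$, $e_i \neq 0$, and $n_i \neq n_{i+1}$. For each $x \in X$,
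  \begin{align*}
    g(x) & = \tau_{n_\ell} w_{n_\ell}^{e_\ell}
      (\tau_{n_\ell}^{-1} \tau_{n_{\ell-1}}) \cdots
      (\tau_{n_2}^{-1} \tau_{n_1}) w_{n_1}^{e_1} \tau_{n_1}^{-1}(x) \\
    & = b^{j_\ell} w_{n_\ell}^{e_\ell} b^{j_{\ell-1}} \cdots
      b^{j_1} w_{n_1}^{e_1} b^{j_0}(x),
  \end{align*}
  where the integers $j_i$ depend on $x$ and $j_1, \ldots, j_{\ell-1}$ are
  non-zero. By the choice of $W$, nothing cancels between consecutive factors
  of the last product. As $\Lambda$ acts freely, $g(x) \neq x$.

  To check ergodicity, let $A$ be a Borel set invariant under $g_n$ for all
  $n \ge 1$. Given $\epsilon > 0$, choose $m$ and a union $A'$ of
  $\calP_m$-cells with $\mu(A \sd A') < \epsilon$. For $n \ge m$, the map
  $\tau_n$ preserves both $\mu$ and $A'$, so
  $\mu(A \sd \tau_n^{-1}(A)) < 2 \epsilon$. Since $\tau_n^{-1}(A)$ is
  $w_n$-invariant for $n \ge 1$, we conclude that
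  \[
    \mu(A \sd w_n(A)) \le 2 \mu(A \sd \tau_n^{-1}(A)) \longrightarrow 0.
  \]
  Each $w \in W$ is listed infinitely often, so $\mu(A \sd w(A)) = 0$. Thus $A$
  is $\Lambda$-invariant modulo null sets, and hence null or conull.
\end{proof}

With the generator $g_0$ to spare, we can apply Dye's theorem to the others.

\begin{proposition} \label{ergodic}
  Let $E$ and $(X, \mu)$ be as in Proposition \ref{spare}. Off an $E$-invariant
  null Borel set, there is a free sequence $(T_n)_{n \in \N}$ of ergodic
  elements of $[E]$.
\end{proposition}

\begin{proof}
  Take $(g_n)_{n \in \N}$ from Proposition \ref{spare}, and put
  $H = \langle g_n \mid n \ge 1 \rangle$. As $\mu$ is invariant and the orbits
  are infinite, $\mu$ has no atoms. By (A), there is an ergodic automorphism
  $T$ keeping each point in its $H$-orbit. Its periodic points form a null set,
  whose $E$-saturation we discard. Every non-zero power of $T$ now moves every
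  point by a non-identity element of $H$. So every non-trivial reduced word in
  $T$ and $g_0$ moves every point by a non-identity element of
  $H * \langle g_0 \rangle$, which acts freely. Hence $(T, g_0)$ is free, and
  we can take $T_n = g_0^n T g_0^{-n}$.
\end{proof}

\begin{remark}
  Proposition \ref{ergodic} plays the role of \cite[Proposition 1.4]{CM}.
  Return maps and conjugation are also used to find a freely independent
  ergodic automorphism in recent work of Dai \cite[\S4]{Dai}, where they are
  combined with cost and the results of \cite{MT}.
\end{remark}

\section{Chains} \label{chains}

As in \cite[Proposition 1]{GP} and \cite[Proposition 2.2]{CM}, we get a chain
by varying one generator and leaving the rest alone. The use of cuts in $\Q$
also goes back to \cite{GP}.

\begin{proposition} \label{chain}
  Let $E$ and $(X, \mu)$ be as in Proposition \ref{spare}, and let $\Gamma$ be
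  a countable non-abelian free group. Then there is a Borel family
  $(\cdot_r)_{-\infty \le r < \infty}$ of free ergodic actions of $\Gamma$ on
  all of $X$, whose orbit relations $E_r$ satisfy the following whenever
  $r < s$:
  \begin{enumerate}
    \item $E_r \subseteq E_s \subseteq E$.
    \item $E_s \res B \nsubseteq E_r$ for every Borel set $B$ of positive
      measure.
  \end{enumerate}
\end{proposition}

\begin{proof}
  It is enough to work off a single $E$-invariant null Borel set, since on that
  set we can let every $\cdot_r$ be the action given by one fixed embedding of
  $\Gamma$ into $\Lambda$.

  Take $(T_n)_{n \in \N}$ from Proposition \ref{ergodic}. Fix a partition
  $\calP = \{X_q \mid q \in \Q\}$ of $X$ into Borel sets of positive measure,
  put $U = (T_0)_\calP$, and for $x \in X_q$ define
  \[
    U_r(x) =
    \begin{cases}
      U(x) & \text{if $q < r$,} \\
      U^2(x) & \text{if $q \ge r$.}
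    \end{cases}
  \]
  As each $X_q$ is $U$-invariant, $U_r$ is an aperiodic element of $[E]$. Fix a
  free basis $(\gamma_i)_{i < k}$ of $\Gamma$, where $2 \le k \le \aleph_0$,
  and let $\cdot_r$ be the action in which $\gamma_0$ acts as $U_r$ and
  $\gamma_i$ acts as $T_i$ for $0 < i < k$. This family is Borel, and each
  action is ergodic because $T_1$ is. Condition (1) holds because
  $U_r(x) \in \{U_s(x), U_s^2(x)\}$ when $r < s$.

  Every non-zero power of $U_r$ moves every point by a non-zero power of $T_0$.
  So $\gamma \cdot_r x$ is the image of $x$ under a reduced word in
  $(T_i)_{i < k}$, obtained from the reduced word for $\gamma$ by writing $T_i$
  for $\gamma_i$ and changing the exponents of $T_0$ to other non-zero
  integers. As $(T_i)_{i < k}$ is free, so is the action $\cdot_r$. For the
  same reason, $\gamma \cdot_r x$ is in the $T_0$-orbit of $x$ only if $\gamma$
  is a power of $\gamma_0$.

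  For (2), fix a rational $q$ with $r < q < s$. If $x \in X_q$, then
  $U(x) = U_s(x)$ lies in the $T_0$-orbit of $x$, but not in its $U_r$-orbit
  $\{U^{2j}(x) \mid j \in \Z\}$. Hence $(x, U(x)) \in E_s \setminus E_r$. Since
  $T_1$ is ergodic and $U$ preserves $\mu$, we can choose $x \in X_q$ so that
  the $T_1$-orbits of $x$ and $U(x)$ meet $B$, say at $y$ and $z$. Then
  $(y, z) \in (E_s \res B) \setminus E_r$.
\end{proof}

\section{Antichains} \label{antichains}

Call a set $M \subseteq \R^2$ \emph{monotone} if $s \le s' \implies r \le r'$
for all $(r, s), (r', s') \in M$. Such a set is nowhere dense, since it cannot
meet both the lower right and the upper left open quarter of any rectangle.

\begin{proposition} \label{monotone}
  Let $E$ be a projectively separable countable Borel equivalence relation on a
  Polish space $X$, and let $\mu$ be a Borel probability measure on $X$. Let
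  $(E_r)_{-\infty \le r < \infty}$ be Borel equivalence relations satisfying
  conditions (1) and (2) of Proposition \ref{chain}, with $E_{-\infty}$
  $\mu$-nowhere hyperfinite. Then the set
  \[
    R = \{(r, s) \in \R^2 \mid E_r \text{ is $\mu$-reducible to } E_s\}
  \]
  is a countable union of monotone sets, and is therefore meager.
\end{proposition}

\begin{proof}
  Consider the countable-to-one Borel homomorphisms from restrictions of
  $E_{-\infty}$ to conull Borel sets into $E$. By projective separability, this
  space is the union of countably many sets $\calH_n$ of $d_\mu$-diameter less
  than one. By (1), it contains every witness to the $\mu$-reducibility of some
  $E_r$ to some $E_s$, as the fibers of such a witness lie within
  $E_r$-classes. Thus $R = \bigcup_n R_n$, where $R_n$ is the set of pairs in
  $R$ having a witness in $\calH_n$.

  To see that $R_n$ is monotone, let $\phi, \phi' \in \calH_n$ be witnesses for
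  $(r, s)$ and $(r', s')$, where $s \le s'$. Since $d_\mu(\phi, \phi') < 1$,
  they agree on a Borel set $B$ of positive measure. For $x, y \in B$,
  \[
    x \mathrel{E_r} y \implies \phi(x) \mathrel{E_s} \phi(y)
    \implies \phi'(x) \mathrel{E_{s'}} \phi'(y)
    \implies x \mathrel{E_{r'}} y.
  \]
  So $E_r \res B \subseteq E_{r'}$, and (2) gives $r \le r'$.
\end{proof}

\begin{remark}
  The case $s = s'$ of this computation is the proof of \cite[Lemma 3.2]{CM},
  which derives from \cite{Hjorth} and shows that $R$ has countable horizontal
  sections. Allowing $s < s'$ is what removes the need to show first that $R$
  has the Baire property.
\end{remark}

The theorem from the introduction now follows.

\begin{theorem}[Conley--Miller]
  Let $E$ be a projectively separable countable Borel equivalence relation on a
  Polish space $X$, with an invariant Borel probability measure $\mu$. If $E$
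  contains the orbit relation of a free $\mu$-ergodic Borel action of some
  countable non-abelian free group on $X$, then every countable non-abelian
  free group $\Gamma$ has a Borel family, indexed by $\R$, of free
  $\mu$-ergodic actions on $X$ whose orbit relations are contained in $E$,
  increasing, and pairwise incomparable under $\mu$-reducibility.
\end{theorem}

\begin{proof}
  Apply Proposition \ref{chain} to the given action, obtaining actions
  $\cdot_r$ of $\Gamma$ with orbit relations $E_r \subseteq E$. By (B),
  $E_{-\infty}$ is $\mu$-nowhere hyperfinite. Proposition \ref{monotone} and
  (C) then give a Cantor set $C \subseteq \R$ such that $E_r$ is not
  $\mu$-reducible to $E_s$ for any distinct $r, s \in C$.

  To reindex by $\R$, fix a non-atomic Borel probability measure $\nu$
  concentrated on $C$ and an increasing bijection $h \colon \R \to (0, 1)$. Let
  $\pi(r)$ be the least $c \in C$ with $\nu((-\infty, c]) = h(r)$. Then
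  $\pi \colon \R \to C$ is strictly increasing, hence Borel, so the family
  $(\cdot_{\pi(r)})_{r \in \R}$ has all of the required properties.
\end{proof}

\begin{thebibliography}{CM17b}

\bibitem[CM17a]{CM}
  C.~T. Conley and B.~D. Miller, \emph{Incomparable actions of free groups},
  Ergodic Theory Dynam. Systems \textbf{37} (2017), 2084--2098;
  arXiv:2002.09651.

\bibitem[CM17b]{CM:reducibility}
  C.~T. Conley and B.~D. Miller, \emph{Measure reducibility of countable Borel
  equivalence relations}, Ann. of Math. (2) \textbf{185} (2017), 347--402.

\bibitem[Dai26]{Dai}
  W.~Dai, \emph{Ergodic treeable equivalence relations are richly ergodic},
  preprint, 2026, arXiv:2610.40237.

\bibitem[GP05]{GP}
  D.~Gaboriau and S.~Popa, \emph{An uncountable family of nonorbit equivalent
  actions of $\mathbb{F}_n$}, J. Amer. Math. Soc. \textbf{18} (2005), 547--559;
  arXiv:math/0306011.

\bibitem[Hjo12]{Hjorth}
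  G.~Hjorth, \emph{Treeable equivalence relations}, J. Math. Log. \textbf{12}
  (2012), 1250003.

\bibitem[JKL02]{JKL}
  S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel equivalence
  relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[Kec95]{Kechris}
  A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
  Mathematics, vol. 156, Springer, 1995.

\bibitem[Kec10]{Kechris:global}
  A.~S. Kechris, \emph{Global aspects of ergodic group actions}, Mathematical
  Surveys and Monographs, vol. 160, American Mathematical Society, 2010.

\bibitem[Mil12]{Miller}
  B.~D. Miller, \emph{Incomparable treeable equivalence relations}, J. Math.
  Log. \textbf{12} (2012), 1250004.

\bibitem[MT17]{MT}
  B.~D. Miller and A.~Tserunyan, \emph{Edge sliding and ergodic hyperfinite
  decomposition}, preprint, 2017, arXiv:1704.06019.

\end{thebibliography}

\end{document}
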